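\documentclass[12pt, leqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{defi}[lem]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Tb}{\mathbf{T}}
\newcommand{\ui}{\mathbf{U}^\imath}
\newcommand{\Ui}{\widetilde{\mathbf{U}}^\imath}
\newcommand{\aui}{\widetilde{\mathbf{U}}^\imath_{\mathsf{aff}}}
\newcommand{\aaui}{\mathbf{U}^\imath_{\mathsf{aff}}}
\newcommand{\bTh}{\pmb{\grave{\Theta}}}
\newcommand{\Serre}{\mathsf{Serre}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\GT}{\operatorname{GT}}
\newcommand{\SST}{\operatorname{SST}^{\mathrm{ort}}}
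\newcommand{\hf}{\tfrac12}
\newcommand{\rmkend}{\hfill$\triangledown$}

\title[Evaluation modules via an exchange relation]{Boundary $q$-characters of evaluation modules via an exchange relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li and Prze\'zdziecki determined how the Lu--Wang generators of the quantum symmetric pair coideal subalgebra of affine type $\mathsf{AI}$ act on the Gelfand--Tsetlin bases of evaluation modules, and deduced the boundary $q$-characters of these modules. We give a short proof of their theorem, which treats classical and non-classical modules at the same time. The action of the real root vectors follows from a two-term exchange relation. The spectrum of the imaginary root vectors then follows from Schur's lemma, up to a scalar which is fixed by raising the rank. No summation identities are needed.
\end{abstract}

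\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Coideal subalgebras of type $\mathsf{AI}$}

The algebra $\ui = U'_q(\mathfrak{so}_{n+1})$ of Gavrilik and Klimyk \cite{GK} deforms $U(\mathfrak{so}_{n+1})$ in a way which respects the chain $\mathfrak{so}_2 \subset \mathfrak{so}_3 \subset \cdots$. In the theory of quantum symmetric pairs \cite{Let, Kolb}, it is the coideal subalgebra of type $\mathsf{AI}$. Its simple finite-dimensional modules fall into two families, called \emph{classical} and \emph{non-classical}, and both admit Gelfand--Tsetlin (GT) bases \cite{GK, GI, IK00, IK05}.

\subsection{Evaluation modules}

The affine counterpart $\aaui$ of $\ui$ maps onto $\ui$ by an evaluation homomorphism. This was shown by Molev, Ragoucy and Sorba \cite{MRS} in the RTT presentation, and by Li and Prze\'zdziecki \cite{LP} in the Serre-type presentation. Each simple $\ui$-module $L$ thus yields $\aaui$-modules $L(a)$, where $a \in \C^\times$.

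\subsection{Boundary $q$-characters}

Extending the rank one results of Baseilhac and Kolb \cite{BK}, Lu and Wang \cite{LW} gave a Drinfeld-type presentation of $\aaui$, in terms of real root vectors $A_{k,s}$ and commuting series $\bTh_k(z)$. The joint spectrum of these series on a module is recorded by its \emph{boundary $q$-character} \cite{Prz, LP24}, an analogue of the $q$-character of Frenkel and Reshetikhin \cite{FR}. For recent approaches through $K$-matrices and transfer matrices, see \cite{ALPV, BG}.

The main theorem of \cite{LP} (Theorems 6.1, 6.2, 6.7 and 6.8 there) gives the action of all the $A_{k,s}$ and $\bTh_k(z)$ on the GT basis of $L(a)$. The proof expands a cubic expression for $A_{k,-1}$ in the GT basis and evaluates each type of matrix coefficient in turn. It then passes to general $s$, and obtains the eigenvalues of $\bTh_k(z)$ as sums. Two summation identities are required along the way. The non-generic patterns and the non-classical modules call for further computations of the same kind. We are not aware of any other proof in the literature.

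\subsection{Structure and main results}

We reprove this theorem, for all simple finite-dimensional $L$, as Theorems \ref{thm: A} and \ref{thm: Theta}. We rely on two published results, both of which also underlie \cite{LP}: the Lu--Wang relations (Section \ref{sec: QSP}), and the GT construction of simple $\ui$-modules (Section \ref{sec: rep}). Neither concerns evaluation modules, and no result of \cite{LP} is assumed. In particular, Section \ref{sec: ev} proves what we need about the evaluation homomorphism.

The proof, in Section \ref{sec: GT}, has three steps. \emph{Firstly}, the $A_{k,s}$ are determined by $A_{1,s}$, $A_{k,0}$, a Serre relation and a quadratic relation. So instead of computing them, we check that the proposed operators obey these two relations. The Serre relation is automatic, and the quadratic one is a comparison of two products (Lemma \ref{lem: exchange}). \emph{Secondly}, the logarithms of $\bTh_k(z)$ and of the proposed diagonal operator have the same commutators with $\ui$, so the two series agree up to a scalar. \emph{Thirdly}, this scalar is unchanged when $L$ is embedded in a module of higher rank. We can therefore read it off from a one-dimensional or a spin module. The tableau formula for boundary $q$-characters is deduced in Section \ref{sec: char}.

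Several ingredients have precedents. The recursion \eqref{eq: recursion}, which we use only for uniqueness, extends \cite[Lemma 6.4]{LP}. Exchange relations like that of Lemma \ref{lem: exchange} are a standard step in the construction of GKLO representations \cite{GKLO}. The closest version is in the work of Lu, Wang and Weekes \cite[\S 4.3]{LWW}, whose Cartan currents also have the shape of \eqref{eq: theta}. They work with generic difference operators and have to verify all the defining relations, whereas our module is known to exist. The second step is modelled on the use of central quantum determinants in type $\mathsf{A}$ \cite{NT, FM}, but it needs neither Sklyanin determinants nor the comparison of the RTT and Lu--Wang presentations \cite{Lu}.

\section{Split quantum symmetric pairs}
\label{sec: QSP}

Throughout, $n \geq 2$, and $q \in \C^\times$ is not a root of unity. We choose $q^{1/2}$, and write $[r] = (q^r - q^{-r})/(q-q^{-1})$, $[x,y]_v = xy - vyx$ and
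\begin{equation} \label{eq: Serre def}
\Serre(x,y) = x^2y - [2]xyx + yx^2 = [x,[x,y]_{q^{\pm1}}]_{q^{\mp1}}.
\end{equation}

\subsection{Generators and braid group action}

Let $(a_{ij})_{0 \leq i,j \leq n}$ be the Cartan matrix of $\widehat{\mathfrak{sl}}_{n+1}$. The algebra $\aui$ has generators $B_i$ and central invertible $\KK_i$ ($0 \leq i \leq n$). The relations are $[B_i,B_j]=0$ if $a_{ij}=0$, and $\Serre(B_i,B_j) = -q^{-1}\KK_iB_j$ if $a_{ij}=-1$. The latter can be rewritten as
\begin{equation} \label{eq: cancel}
[[B_i,B_j]_q,B_i]_q = [B_i,[B_j,B_i]_q]_q = \KK_iB_j.
\end{equation}
Omitting the index $0$ gives the subalgebra $\Ui$. For a fixed $a \in \C^\times$, imposing $\KK_1 = \cdots = \KK_n = -q$ and $\KK_0\KK_1\cdots\KK_n = a^2$ turns $\Ui$ and $\aui$ into $\ui$ and $\aaui$.

By \cite[\S 3]{LW}, $\aui$ has automorphisms $\Tb_i$ with $\Tb_i(\KK_j) = \KK_j\KK_i^{-a_{ij}}$ and
\[
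\Tb_i(B_j) = \begin{cases} \KK_i^{-1}B_i & \text{if } i=j, \\ [B_j,B_i]_q & \text{if } a_{ij}=-1, \\ B_j & \text{if } a_{ij}=0. \end{cases}
\]
For $i \neq 0$, they restrict to automorphisms of $\Ui$. Together with the automorphism $\Tb_\pi$, which raises all indices by $1$ modulo $n+1$, they define an action of the extended affine braid group. The first fundamental weight acts by
\[
\Tb_{\omega_1} = \Tb_\pi \Tb, \qquad \text{where} \quad \Tb = \Tb_n \cdots \Tb_1.
\]

\subsection{The Lu--Wang generators}

For $1 \leq i \leq n$ and $s \in \Z$, the real root vectors are $A_{i,s} = (-1)^{(i+1)s}\Tb_{\omega_i}^{-s}(B_i)$. In particular, $A_{i,0} = B_i$. The imaginary root vectors of $\aaui$ are given by
\begin{equation} \label{eq: Theta def}
\bTh_i(z) = 1 + (1-q^{-2})a^2 \sum_{m \geq 1} z^m \sum_{p=0}^{m-1} [A_{i,p}, A_{i,m-2-p}]_{q^2}.
\end{equation}
This is the series denoted by $\bTh_i(z)$ in \cite{LP}, and by $\acute{\boldsymbol{\Theta}}_i(z)$ in \cite[\S 2--3]{LW}. Define $\grave{H}_{i,m}$ by $\log \bTh_i(z) = (q-q^{-1})\sum_{m \geq 1}\grave{H}_{i,m}z^m$.

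\begin{thm}[{\cite[Theorem 3.13]{LW}}]
For $1 \leq i,j \leq n$, $m \geq 1$ and $r,s \in \Z$, the following relations hold in $\aaui$:
\begin{align}
[\grave{H}_{i,m}, A_{j,s}] &= \tfrac{[ma_{ij}]}{m}\big(A_{j,s+m} - a^{2m}A_{j,s-m}\big), \label{eq: HA} \\
[A_{i,r},A_{j,s+1}]_q &= q[A_{i,r+1},A_{j,s}]_{q^{-1}} &&(a_{ij}=-1), \label{eq: AA} \\
\Serre(B_i, A_{j,s}) &= A_{j,s} &&(a_{ij}=-1). \label{eq: BBA}
\end{align}
\end{thm}

Here \eqref{eq: BBA} is the general Serre relation of \cite{LW} with both modes at the node $i$ set to zero. The generators $H_{i,m}$ used there differ from $\grave{H}_{i,m}$ by scalars.

\section{Representation theory of $\ui$}
\label{sec: rep}

\subsection{Gelfand--Tsetlin patterns}

We fix a \emph{type} $(\kappa,\delta)$, equal to $(1,0)$ or $(1,\hf)$ in the classical case, and to $(-1,\hf)$ in the non-classical case.

\begin{defi}
A \emph{pattern} of rank $n$ is an array $\sigma = (m_{j,k})$, for $2 \leq k \leq n+1$ and $1 \leq j \leq k/2$, with entries in $\delta + \Z$, such that
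\[
m_{j,k+1} \geq |m_{j,k}|, \qquad m_{j,k} \geq |m_{j+1,k+1}|
\]
whenever these entries exist. If $\kappa = -1$, all entries must also be positive.
\end{defi}

We call $(m_{j,k})_j$ the \emph{$k$-th row}; rows $0$ and $1$ are empty. The set of patterns with top row $\lambda$ is denoted by $\GT(\lambda)$. In terms of the \emph{coordinates}
\[
x_{j,k} = m_{j,k} + \tfrac{k}{2} - j,
\]
the system of inequalities above becomes
\begin{equation} \label{eq: interlace}
x_{j,k+1} > |x_{j,k}|, \qquad x_{j,k} > |x_{j+1,k+1}|.
\end{equation}
Coordinates $x,y$ from adjacent rows satisfy $x \pm y \in \hf + \Z$.

\subsection{Moves}

A \emph{move} in row $k$ is a pair $\alpha = (\mu \to \mu')$ of $k$-th rows of patterns, such that either $\mu' = \mu$, or $\mu'$ arises from $\mu$ by changing one coordinate $x$ to $x \pm 1$. In the first case, we call $\alpha$ \emph{idle}. In the second case, we call $t = \hf \pm x$ its \emph{midpoint}, since the signed coordinate $\pm x$ passes from $t - \hf$ to $t + \hf$. For $r \in \Z$, let $\langle r \rangle = \langle -r \rangle = [|r|]^{1/2}$. To each move we attach a scalar and a function:
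\[
\begin{array}{lll}
\xi_\alpha = \kappa q^{2t}, \quad & g_\alpha(y) = \langle y+t \rangle \langle y-t \rangle \quad & \text{if $\alpha$ has midpoint $t$}, \\[3pt]
\xi_\alpha = (-1)^{k-1}, \quad & g_\alpha(y) = q^y - \kappa\xi_\alpha q^{-y} & \text{if $\alpha$ is idle}.
\end{array}
\]
Each $g_\alpha$ is an even or an odd function. If $\sigma$ has $k$-th row $\mu$, we write $\alpha(\sigma)$ for the array obtained by replacing this row with $\mu'$.

\subsection{Simple modules}

We only need to know how the GT coefficients of $B_k$ depend on rows $k \pm 1$.

\begin{thm}[{\cite{GK, GI, IK00, IK05}}] \label{thm: GIK}
The simple finite-dimensional $\ui$-modules $L$ are indexed by a type, a top row $\lambda$ and, if $\kappa=-1$, signs $\varepsilon_2, \dots, \varepsilon_{n+1}$. The module $L$ has basis $\GT(\lambda)$, and $B_k$ acts as a sum $\sum_\alpha B_\alpha$ over the moves in row $k$. For $\alpha = (\mu \to \mu')$, the operator $B_\alpha$ kills $\sigma$ unless its $k$-th row is $\mu$, in which case
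\begin{equation} \label{eq: GT}
B_\alpha \cdot \sigma = c_\alpha \prod_y g_\alpha(y) \; \alpha(\sigma).
\end{equation}
Here $y$ runs over the coordinates in rows $k \pm 1$ of $\sigma$. The constant $c_\alpha$ depends only on $\alpha$, the type and $\varepsilon_{k+1}$. It is non-zero if $k=1$, and it is zero if $\kappa = 1$, $k$ is even and $\alpha$ is idle.
\end{thm}

\begin{rem}
This is a transcription of \cite[(8)--(12), (14)--(16)]{IK05}, with $B_k = \sqrt{-1}\, I_{k+1,k}$; see also \cite[Theorems 4.3, 4.6]{LP}. The coordinates used there are $l_{j,k} = x_{j,k}$ for even $k$, and $l_{j,k} = x_{j,k} + \hf$ for odd $k$. An entry $l$ of an adjacent row enters a raising coefficient only through the square root of
\[
[l + l_{j,2p}][l - l_{j,2p} - 1] \qquad \text{or} \qquad [l + l_{j,2p-1}][l - l_{j,2p-1}],
\]
and both expressions equal $[y+t][y-t]$. A lowering coefficient is minus the coefficient of the reverse move, whose midpoint is $-t$. As in \cite{LP}, the roots are extracted factor by factor, after replacing each $[r]$ by $[|r|]$, which leaves the full radicands unchanged. (For $q>1$ this gives the positive roots, and in general their analytic continuations.)

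The same entry $l$ enters the diagonal coefficients through $[l]$ (classical, $k$ odd), $q^l + q^{-l}$ (non-classical, $k$ odd) or $[l - \hf]$ (non-classical, $k$ even). Each of these is a constant multiple of $g_\alpha(y)$. All the remaining factors go into $c_\alpha$. If row $k$ makes the denominator of \cite[(12)]{IK05} vanish, that term is absent, and $c_\alpha = 0$. \rmkend
\end{rem}

\begin{rem} \label{rem: boundary}
If $\alpha(\sigma)$ is not a pattern, then the coefficient in \eqref{eq: GT} is zero. Indeed, by \eqref{eq: interlace}, some quantity $\pm x \pm y$ passes from $\hf$ to $-\hf$, so that $y = \pm t$ and $g_\alpha(y) = 0$. Hence we may compose the formulae \eqref{eq: GT} without checking that the intermediate arrays are patterns. \rmkend
\end{rem}

\section{Evaluation homomorphism}
\label{sec: ev}

The map below is the one from \cite[Theorem 5.1]{LP}. As for affine Hecke algebras of type $\mathsf{A}$, it exists because a Coxeter element realizes the rotation of the affine Dynkin diagram.

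\begin{pro} \label{pro: ev}
There is a homomorphism $\ev_a \colon \aui \to \Ui$ which is the identity on $\Ui$, and sends $B_0 \mapsto a\Tb(B_1)$, $\KK_0 \mapsto a^2\Tb(\KK_1)$. It descends to $\aaui \to \ui$, where
\[
\ev_a(A_{1,s}) = a^sB_1 \qquad (s \in \Z).
\]
\end{pro}

\begin{proof}
Put $\KK'_0 = \Tb(\KK_1) = (\KK_1 \cdots \KK_n)^{-1}$ and
\[
B'_0 = \Tb(B_1) = \KK'_0\, [B_1,[B_2, \cdots [B_{n-1},B_n]_q \cdots ]_q]_q.
\]
As non-adjacent generators commute, the brackets may also be nested to the left. By \eqref{eq: cancel}, $\Tb_{j+1}\Tb_j(B_{j+1}) = B_j$. Hence $\Tb(B_{j+1}) = B_j$, and likewise $\Tb(\KK_{j+1}) = \KK_j$, for $1 \leq j < n$. It follows that $\Tb(\KK'_0) = \KK_n$ and
\[
\Tb(B'_0) = \KK_n [\cdots[[B'_0,B_1]_q,B_2]_q \cdots, B_{n-1}]_q = B_n,
\]
where \eqref{eq: cancel} is used to remove $B_1, \dots, B_{n-1}$ from $B'_0$ in turn.

Thus $\Tb$ cyclically permutes $B'_0, B_1, \dots, B_n$, as well as $\KK'_0, \KK_1, \dots, \KK_n$. A defining relation involves only two of the $n+1 \geq 3$ nodes, so some power of $\Tb$ carries it to a relation of $\Ui$. Therefore $\ev_1$ exists, and $\ev_1 \circ \Tb_\pi = \Tb^{-1} \circ \ev_1$. In particular, $A_{1,-1} = \Tb_\pi(B'_0)$ is sent to $B_1$.

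To obtain $\ev_a$, precompose with the automorphism rescaling $B_0$ by $a$ and $\KK_0$ by $a^2$. Then $\KK_0 \cdots \KK_n \mapsto a^2$, so $\ev_a$ descends, and $A_{1,-1} \mapsto a^{-1}B_1$. By \eqref{eq: Theta def}, $\ev_a(\grave{H}_{1,1})$ is a multiple of $B_1^2$. The formula for $\ev_a(A_{1,s})$ now follows from \eqref{eq: HA} with $i=j=m=1$, by upward and downward induction on $s$.
\end{proof}

We write $L(a) = \ev_a^*(L)$.

\section{Action on the GT basis}
\label{sec: GT}

Let $L$ be any of the modules in Theorem \ref{thm: GIK}, and let $1 \leq k \leq n$. The first theorem is proven in \S\ref{subsec: exchange}--\ref{subsec: A}.

\begin{thm} \label{thm: A}
For every $s \in \Z$, the element $A_{k,s}$ acts on $L(a)$ as
\begin{equation} \label{eq: A}
\sum_\alpha (a\xi_\alpha)^s B_\alpha,
\end{equation}
where $\alpha$ runs over the moves in row $k$.
\end{thm}

For the second theorem, which is proven in \S\ref{subsec: Schur}--\ref{subsec: small}, put
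\[
\phi_v(z) = (1-vaz)(1-v^{-1}az), \qquad w_{j,k} = \kappa q^{2x_{j,k}}, \qquad W_k(z) = \prod_{1 \leq j \leq k/2} \phi_{w_{j,k}}(z).
\]
We regard functions of a pattern, such as $W_k(z)$, as diagonal operators on $L$.

\begin{thm} \label{thm: Theta}
The series $\bTh_k(z)$ acts on $L(a)$ as the diagonal operator
\begin{equation} \label{eq: theta}
\theta_k(z) = \frac{W_{k-1}(z)W_{k+1}(z)}{W_k(qz)W_k(q^{-1}z)} \cdot
\begin{cases} \phi_1(z)^{-1} & \text{if $k$ is odd}, \\ \phi_q(z) & \text{if $k$ is even}. \end{cases}
\end{equation}
\end{thm}

\begin{rem}
In the notation of \cite{LP}, $\zeta_{j,k} = 2x_{j,k}+1$. So $a\xi_\alpha$ equals $\kappa a q^{\zeta_{j,k}}$, $\kappa a q^{2-\zeta_{j,k}}$ or $(-1)^{k-1}a$, according to whether $\alpha$ raises $m_{j,k}$, lowers it, or is idle. The two theorems are thus \cite[Theorems 6.1--6.2]{LP} for $\kappa = 1$, and \cite[Theorems 6.7--6.8]{LP} for $\kappa = -1$. \rmkend
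\end{rem}

\subsection{The exchange relation}
\label{subsec: exchange}

\begin{lem} \label{lem: exchange}
If $\alpha$ and $\beta$ are moves in adjacent rows, then
\[
(\xi_\alpha - q\xi_\beta)\, B_\beta B_\alpha = (q\xi_\alpha - \xi_\beta)\, B_\alpha B_\beta.
\]
\end{lem}

\begin{proof}
The claim is symmetric in $\alpha$ and $\beta$. If both moves are idle, it holds because the operators are diagonal and $\xi_\alpha = -\xi_\beta$. So suppose that $\beta$ has midpoint $u$, and let $\sigma$ be a pattern to which both moves apply. The coefficients of $B_\beta B_\alpha \cdot \sigma$ and $B_\alpha B_\beta \cdot \sigma$ given by \eqref{eq: GT} consist of the same factors, apart from those in which $g_\alpha$ is evaluated at the coordinate moved by $\beta$, or vice versa. Since each $g$ is even or odd, we may compute these using signed coordinates. It suffices to show that what remains is a common multiple of $q\xi_\alpha - \xi_\beta$ and $\xi_\alpha - q\xi_\beta$, respectively.

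If $\alpha$ is idle, the remaining factors are
\[
g_\alpha(u - \hf) = -\kappa q^{-u-\frac12}(q\xi_\alpha - \xi_\beta), \qquad
g_\alpha(u + \hf) = -\kappa q^{-u-\frac12}(\xi_\alpha - q\xi_\beta).
\]
If $\alpha$ has midpoint $t$, they are
\[
g_\alpha(u - \hf)g_\beta(t + \hf) = G\,[|t-u+\hf|], \qquad
g_\beta(t - \hf)g_\alpha(u + \hf) = G\,[|t-u-\hf|],
\]
where $G = \langle t+u-\hf \rangle \langle t+u+\hf \rangle$. The numbers $t-u\pm\hf$ are consecutive integers, so dropping the absolute values changes both expressions by the same sign. Multiplication by $\kappa q^{t+u+\frac12}(q-q^{-1})$ then turns $[t-u+\hf]$ into $q\xi_\alpha - \xi_\beta$, and $[t-u-\hf]$ into $\xi_\alpha - q\xi_\beta$.
\end{proof}

\subsection{The operators $A_{k,s}$}
\label{subsec: A}

Let $k \geq 2$. Writing \eqref{eq: BBA} in the form \eqref{eq: Serre def} and applying \eqref{eq: AA} to the inner bracket, both with $(i,j) = (k-1,k)$, we get
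\begin{equation} \label{eq: recursion}
\begin{aligned}
A_{k,s\pm1} &= [B_{k-1},[B_{k-1},A_{k,s\pm1}]_{q^{\pm1}}]_{q^{\mp1}} \\
&= q^{\pm1}[B_{k-1},[A_{k-1,\pm1},A_{k,s}]_{q^{\mp1}}]_{q^{\mp1}}.
\end{aligned}
\end{equation}

The operators \eqref{eq: A}, which we denote by $A'_{k,s}$, satisfy the same two relations. Indeed, let $e_\mu$ be the projection onto the span of the patterns with $k$-th row $\mu$. It commutes with $B_{k-1}$, and $B_\alpha = e_{\mu'}B_ke_\mu$ for $\alpha = (\mu \to \mu')$. Hence $\Serre(B_{k-1},B_k) = B_k$ implies $\Serre(B_{k-1},B_\alpha) = B_\alpha$, and \eqref{eq: BBA} follows by linearity. To get \eqref{eq: AA}, multiply the identity of Lemma \ref{lem: exchange} by $a(a\xi_\beta)^r(a\xi_\alpha)^s$, and sum over the moves $\alpha$ in row $k$ and $\beta$ in row $k-1$.

So the $A'_{k,s}$ also obey \eqref{eq: recursion}. Moreover, $A'_{k,0} = B_k$, and $A'_{1,s} = a^sB_1$ because the only move in row $1$ is idle. By Proposition \ref{pro: ev}, the $A_{k,s}$ have the same initial values on $L(a)$. Induction on $k$, and for each $k$ on $|s|$, proves Theorem \ref{thm: A}. \qed

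\subsection{$\bTh_k(z)$-eigenvalues up to a scalar}
\label{subsec: Schur}

Let $P_{k,m} = a^m\sum_j (w_{j,k}^m + w_{j,k}^{-m})$, so that $\log W_k(z) = -\sum_{m \geq 1} P_{k,m}z^m/m$. This diagonal operator commutes with $B_j$ for $j \neq k$. A non-idle move $\alpha$ in row $k$ changes one pair $w_{j,k}^{\pm1}$ from $(q^{-1}\xi_\alpha)^{\pm1}$ to $(q\xi_\alpha)^{\pm1}$. Therefore
\[
[P_{k,m},B_\alpha] = a^m(q^m-q^{-m})(\xi_\alpha^m - \xi_\alpha^{-m})B_\alpha.
\]
This also holds for idle moves, since both sides then vanish. By Theorem \ref{thm: A},
\[
[P_{k,m},B_k] = (q^m-q^{-m})(A_{k,m} - a^{2m}A_{k,-m}).
\]
Up to an additive constant, the coefficient of $z^m$ in $\log\theta_k(z)$ is
\[
\tfrac1m\big((q^m+q^{-m})P_{k,m} - P_{k-1,m} - P_{k+1,m}\big).
\]
Its commutator with $B_j$, for $1 \leq j \leq n$, is thus
\[
\tfrac1m(q^{ma_{kj}} - q^{-ma_{kj}})(A_{j,m} - a^{2m}A_{j,-m}),
\]
which equals $(q-q^{-1})[\grave{H}_{k,m},B_j]$ by \eqref{eq: HA}. Hence $\log\bTh_k(z) - \log\theta_k(z)$ commutes with $\ui$. By Schur's lemma,
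\[
\bTh_k(z) = \rho_k^L(z)\,\theta_k(z) \quad \text{on } L(a)
\]
for some scalar series $\rho_k^L(z)$. It remains to show that $\rho_k^L = 1$.

\subsection{Raising the rank}

Let $L'$ be a simple module of rank $n' > n$, with the same type and the same signs $\varepsilon_2, \dots, \varepsilon_{n+1}$ as $L$. Suppose that $\lambda$ is the $(n+1)$-st row of some pattern of $L'$. Freezing rows $n+1, \dots, n'+1$ of this pattern embeds $L$ into $L'$, compatibly with the operators $B_\alpha$ of rows $k \leq n$ and with $\theta_k(z)$. By Theorem \ref{thm: A} and \eqref{eq: Theta def}, the embedding also intertwines $\bTh_k(z)$. Hence $\rho_k^L = \rho_k^{L'}$.

Write $\lambda = (\lambda_1, \dots, \lambda_r)$, and consider the sequence
\[
\nu = (\lambda_1, \dots, \lambda_{r-1}, |\lambda_r|, \delta, \delta, \dots).
\]
Take $n' = n+r$, and let the top row of $L'$ be the initial segment of $\nu$ of the appropriate length. There are two ways to fill in the next $r$ rows. We can repeat initial segments of $\nu$ and finish with $\lambda$. Or we can set $m_{j,n'+1-i} = \nu_{j+i}$ for $1 \leq i \leq r$, and finish with $(\delta, \dots, \delta)$. Consequently
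\[
\rho_k^L = \rho_k^{L'} = \rho_k^{L_0},
\]
where $L_0$ is the module of rank $n$ with top row $(\delta, \dots, \delta)$, and with the type and signs of $L$.

\subsection{The smallest modules}
\label{subsec: small}

Put $w = \kappa q^{2\delta}$ and $\eta_k = \kappa^{k-1}$. We claim that, on $L_0(a)$,
\begin{equation} \label{eq: small}
\bTh_k(z) = \phi_{w\eta_k}(z)/\phi_{\eta_k}(z).
\end{equation}
If $\delta = 0$, then $L_0$ is the trivial module, all $A_{k,s}$ act as zero, and both sides equal $1$.

Let $\delta = \hf$. All entries of all patterns are then $\pm\hf$, so a non-idle move can act non-trivially only if $\kappa=1$ and its midpoint is $0$. Hence $\xi_\alpha = \eta_k$ for every move in row $k$ with $B_\alpha \neq 0$. Thus $A_{k,s} = (a\eta_k)^sB_k$, and \eqref{eq: Theta def} becomes
\[
\bTh_k(z) = 1 - (q-q^{-1})^2\frac{\eta_kaz}{(1-\eta_kaz)^2}B_k^2.
\]
For $|i-j|=1$, summing Lemma \ref{lem: exchange} over the moves gives $B_iB_j = -\kappa B_jB_i$, so the Serre relation reads $(2+\kappa[2])B_i^2B_j = B_j$. As $B_1$ is invertible by \eqref{eq: GT}, it follows inductively that $B_k^2 = (2+\kappa[2])^{-1}$ for all $k$. Since $(q-q^{-1})^2 = (\kappa[2]+2)(\kappa[2]-2)$, we obtain \eqref{eq: small}.

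Finally, evaluate $\theta_k(z)$ on the pattern with all entries equal to $\delta$, for which $w_{j,k} = wq^{k-2j}$. Because
\begin{equation} \label{eq: phi}
\phi_v(qz)\phi_v(q^{-1}z) = \phi_{qv}(z)\phi_{v/q}(z),
\end{equation}
the factors of \eqref{eq: theta} with $j < k/2$ cancel. What is left is $\phi_w/\phi_1$ for odd $k$, and $\phi_q/\phi_{w/q}$ for even $k$. For each of $w = 1, q, -q$, this agrees with \eqref{eq: small}. Hence $\rho_k^{L_0} = 1$, and Theorem \ref{thm: Theta} is proven. \qed

\section{Boundary $q$-characters of evaluation modules}
\label{sec: char}

We finish by recovering the tableau formula of \cite[\S 7]{LP}. We view the boundary $q$-character $\chi_q^\imath(V)$ as the formal sum, with multiplicities, of the joint generalized eigenvalues of $(\bTh_1(z), \dots, \bTh_n(z))$ on $V$. It then lies in the group ring of $(1+z\C[[z]])^n$, and determines the trace in \cite[Definition 3.1]{LP}.

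Let $\mathbf{Y}_{k,b}$ be the tuple with $\phi_{b/q}/\phi_{bq}$ in position $k$ and $1$ elsewhere, let $\mathbf{Y}_{n+1,b} = 1$, and put
\[
\boldsymbol{\Upsilon}_{k,b} = \mathbf{Y}_{k,bq^k}^{-1}\mathbf{Y}_{k+1,bq^{k-1}}.
\]
Let $\Xi_0$ be the tuple \eqref{eq: small}; it is trivial if $\delta = 0$. Denote by $\SST(\lambda)$ the set of semistandard tableaux of shape $(|\lambda_i| - \delta)_i$ whose $i$-th row has entries in $\{2i-1, \dots, n\}$. For such a tableau $T$, set
\[
N_T = \begin{cases} 2^{\gamma_T} & \text{if } (\kappa,\delta) = (1,0), \\ 2^{\lfloor n/2 \rfloor} & \text{if } (\kappa,\delta) = (1,\hf), \\ 1 & \text{if } (\kappa,\delta) = (-1,\hf), \end{cases}
\]
where $\gamma_T$ counts the $i \leq n/2$ for which row $i$ of $T$ begins with $2i-1$.

\begin{cor} \label{cor: tableaux}
For every simple finite-dimensional $\ui$-module $L$,
\[
\chi_q^\imath(L(a)) = \Xi_0 \sum_{T \in \SST(\lambda)} N_T \prod_{(i,j) \in T} \boldsymbol{\Upsilon}_{T(i,j),\, \kappa q^{2(\delta+j-i)}}.
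\]
\end{cor}

\begin{proof}
Only the entries $m_{i,2i} = x_{i,2i}$ of a pattern can be negative. Their signs affect neither the inequalities \eqref{eq: interlace} nor the eigenvalues \eqref{eq: theta}. Assign to a pattern the tableau $T$ which has $|m_{i,k}| - \delta$ entries smaller than $k$ in row $i$. By the usual correspondence between interlacing partitions and tableaux, this maps $\GT(\lambda)$ onto $\SST(\lambda)$. The fibre over $T$ consists of the $N_T$ allowed choices of signs below the top row.

The pattern with all entries $\delta$ has eigenvalue $\Xi_0$. Relative to it, a box $(i,j)$ with entry $e$ multiplies $W_k$, for each $k > e$, by $f_k = \phi_{bq^k}/\phi_{bq^{k-2}}$, where $b = \kappa q^{2(\delta+j-i)}$. By \eqref{eq: phi}, $f_k(qz)f_k(q^{-1}z) = f_{k-1}(z)f_{k+1}(z)$. So the box multiplies $\theta_e$ by $f_{e+1}$ and $\theta_{e+1}$ by $f_e^{-1}$, and leaves the other $\theta_k$ unchanged. Its total contribution is $\boldsymbol{\Upsilon}_{e,b}$.
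\end{proof}

\begin{rem}
Corollary \ref{cor: tableaux} differs in two details from the formulae printed in \cite[\S 7]{LP}. For odd $n$, row $(n+1)/2$ does not count towards $\gamma_T$, because the top row of a pattern is fixed. For $\kappa = -1$ and even $k$, the $k$-th component of $\Xi_0$ is $\phi_q/\phi_{-1}$, which in the notation used there is $\widetilde{\mathbf{X}}_{k,-q^{1/2}}^{-1}$ rather than $\widetilde{\mathbf{X}}_{k,q^{1/2}}^{-1}$. Both adjustments agree with \cite[Theorems 6.2, 6.8]{LP}. \rmkend
\end{rem}

\begin{thebibliography}{GKLO05}

\bibitem[ALPV26]{ALPV} A. Appel, J.-R. Li, T. Prze\'zdziecki and B. Vlaar, \emph{Quantum loop symmetric pairs and meromorphic abelian K-matrices}, arXiv:2611.17138.

\bibitem[BG26]{BG} P. Baseilhac and A. M. Gainutdinov, \emph{FRT presentation of the $q$-Onsager comodule algebra and refined $q$-characters}, arXiv:2611.12874.

\bibitem[BK20]{BK} P. Baseilhac and S. Kolb, \emph{Braid group action and root vectors for the $q$-Onsager algebra}, Transform. Groups \textbf{25} (2020), 363--389.

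\bibitem[FM02]{FM} E. Frenkel and E. Mukhin, \emph{The Hopf algebra $\operatorname{Rep} U_q\widehat{\mathfrak{gl}}_\infty$}, Selecta Math. (N.S.) \textbf{8} (2002), 537--635.

\bibitem[FR99]{FR} E. Frenkel and N. Reshetikhin, \emph{The $q$-characters of representations of quantum affine algebras and deformations of $\mathcal{W}$-algebras}, Contemp. Math. \textbf{248} (1999), 163--205.

\bibitem[GI97]{GI} A. M. Gavrilik and N. Z. Iorgov, \emph{$q$-deformed algebras $U_q(\mathrm{so}_n)$ and their representations}, Methods Funct. Anal. Topology \textbf{3} (1997), no. 4, 51--63, arXiv:q-alg/9709036.

\bibitem[GK91]{GK} A. M. Gavrilik and A. U. Klimyk, \emph{$q$-deformed orthogonal and pseudo-orthogonal algebras and their representations}, Lett. Math. Phys. \textbf{21} (1991), 215--220.

\bibitem[GKLO05]{GKLO} A. Gerasimov, S. Kharchev, D. Lebedev and S. Oblezin, \emph{On a class of representations of the Yangian and moduli space of monopoles}, Comm. Math. Phys. \textbf{260} (2005), 511--525.

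\bibitem[IK00]{IK00} N. Z. Iorgov and A. U. Klimyk, \emph{Nonclassical type representations of the $q$-deformed algebra $U'_q(\mathrm{so}_n)$}, Czechoslovak J. Phys. \textbf{50} (2000), 85--90.

\bibitem[IK05]{IK05} N. Z. Iorgov and A. U. Klimyk, \emph{Classification theorem on irreducible representations of the $q$-deformed algebra $U'_q(\mathrm{so}_n)$}, Int. J. Math. Math. Sci. (2005), no. 2, 225--262. Equation numbers refer to arXiv:math/0702482.

\bibitem[Kol14]{Kolb} S. Kolb, \emph{Quantum symmetric Kac--Moody pairs}, Adv. Math. \textbf{267} (2014), 395--469.

\bibitem[Let99]{Let} G. Letzter, \emph{Symmetric pairs for quantized enveloping algebras}, J. Algebra \textbf{220} (1999), 729--767.

\bibitem[LP24]{LP24} J.-R. Li and T. Prze\'zdziecki, \emph{Compatibility of Drinfeld presentations for split affine Kac--Moody quantum symmetric pairs}, arXiv:2406.19303.

\bibitem[LP25]{LP} J.-R. Li and T. Prze\'zdziecki, \emph{Boundary $q$-characters of evaluation modules for split quantum affine symmetric pairs}, arXiv:2504.14042.

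\bibitem[Lu23]{Lu} K. Lu, \emph{Isomorphism between twisted $q$-Yangians and affine $\imath$quantum groups: type AI}, arXiv:2308.12484.

\bibitem[LW21]{LW} M. Lu and W. Wang, \emph{A Drinfeld type presentation of affine $\imath$quantum groups I: split ADE type}, Adv. Math. \textbf{393} (2021), 108111, arXiv:2009.04542.

\bibitem[LWW26]{LWW} K. Lu, W. Wang and A. Weekes, \emph{Shifted affine iquantum groups of quasi-split ADE types}, arXiv:2603.28446.

\bibitem[MRS03]{MRS} A. Molev, E. Ragoucy and P. Sorba, \emph{Coideal subalgebras in quantum affine algebras}, Rev. Math. Phys. \textbf{15} (2003), 789--822.

\bibitem[NT94]{NT} M. Nazarov and V. Tarasov, \emph{Yangians and Gelfand--Zetlin bases}, Publ. Res. Inst. Math. Sci. \textbf{30} (1994), 459--478.

\bibitem[Prz23]{Prz} T. Prze\'zdziecki, \emph{Drinfeld rational fractions for affine Kac--Moody quantum symmetric pairs}, arXiv:2311.13705.

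\end{thebibliography}

\end{document}
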